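\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\w}{\omega}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\lin}[1]{\langle #1\rangle}

\title{An Explicit Reduction Theory for Symplectic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

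\begin{document}
\maketitle

\begin{abstract}
Ash proved that Voronoi's eutactic forms are the critical points of a topological Morse function on the symmetric space of $\SL_N(\Z)$. For symplectic groups this theory breaks down, because eutactic lattices occur in continuous families. We introduce \emph{flag-eutactic} lattices. For every arithmetic subgroup of a semisimple group, we prove that they form finitely many orbits, and that for large exponents the Epstein zeta function is a Morse function whose critical points they label. For $\Sp_{2g}$ over any number field, a flag-eutactic lattice determines an ordered orthogonal decomposition of the kind that indexes Pal's resolution of the symplectic Steinberg module. A genus count then bounds every Morse index by the virtual cohomological dimension. We deduce a mass formula, and a finite resolution of the symplectic Steinberg module indexed by flag-eutactic lattices.
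\end{abstract}

\tableofcontents

\section{Introduction}

Voronoi's reduction theory describes the symmetric space of $\SL_N(\Z)$ by a finite list of configurations of short vectors, and it underlies most explicit computations of the cohomology of this group. Extending it to symplectic groups is a long-standing problem. In this paper we give such a list for $\Sp_{2g}$, in every genus and over every number field. The list is canonical, it labels the cells of a model of the symmetric space, and the dimension of each cell can be read off from short vectors.

\paragraph{Symmetric spaces.}
Let $V$ be a rational vector space of dimension $N$, let $\mathbf G\subset\SL(V)$ be a connected semisimple $\Q$-group, and put $G=\mathbf G(\R)$. Let $\Lambda\subset V$ be a lattice, and let $\Gamma$ have finite index in its stabilizer in $\mathbf G(\Q)$. Every arithmetic subgroup of $\mathbf G(\Q)$ is of this form. Fix an inner product $x_0$ on $V_\R$ for which $G$ is closed under adjoints \cite{Mostow}. The symmetric space $X$ of $G$ is the orbit of $x_0$ under the right action
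\[
|v|_{xh}=|hv|_x\qquad(h\in G).
\]
We write $\p_x$ for the space of elements of the Lie algebra of $G$ that are self-adjoint with respect to $x$. It is the tangent space of $X$ at $x$.

In the \emph{symplectic case}, $V$ is a symplectic space of genus $g$ (that is, of dimension $2g$) over a number field $K$, and $\mathbf G$ is the restriction of scalars of $\Sp(V)$. We take $x_0$ to be the inner product for which a given symplectic basis is orthonormal at each archimedean place. For $K=\Q$, the space $X$ is the Siegel upper half space.

\paragraph{Borel--Serre duality.}
In the symplectic case, Borel--Serre \cite{BS} proved that $\Gamma$ has virtual cohomological dimension
\[
\nu=\dim X-g=r\,g(g+1)+c\,g(2g+1)-g,
\]
where $K$ has $r$ real and $c$ complex places. They also proved that $\tH^i(\Gamma;\Z\Gamma)$ vanishes for $i\ne\nu$, and that $\tH^\nu(\Gamma;\Z\Gamma)$ is the symplectic Steinberg module $\St^\w(V)$. This is the top reduced homology of the poset of nonzero isotropic subspaces of $V$. See \cite{BPS,MPP,PP} for recent work on the high-degree cohomology of these groups.

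\paragraph{Eutactic lattices.}
A point $x\in X$ is \emph{eutactic} if there are numbers $c_v>0$, one for each shortest nonzero vector $v\in\Lambda$, such that $\sum c_v\lin{Av,v}_x=0$ for all $A\in\p_x$.

\begin{theorem}[Ash \cite{Ash77,Ash80}]\label{thm:ash}
Let $\mathbf G=\SL_N$. The length of a shortest vector is a topological Morse function on $X$, and its critical points are the eutactic points. These form finitely many $\Gamma$-orbits. Counted with signs and with weights $1/|\Gamma_x|$, the orbits add up to the Euler characteristic $\chi(\Gamma)$.
\end{theorem}

Voronoi's cell structures extend to the other linear symmetric spaces \cite{Ash84}. For other families of lattices, eutaxy was developed by Berg\'e--Martinet \cite{BM} and Bavard \cite{Bav97,Bav05}. Akrout \cite{Akrout} proved the Morse property under a strict convexity hypothesis.

On Siegel space, Theorem \ref{thm:ash} is false once $g\ge2$. The orthogonal sum of $\Z[i]$ with any principally polarized lattice whose nonzero vectors all have length greater than $1$ is eutactic, so there are continuous families of eutactic points. MacPherson--McConnell \cite{MM} found an explicit reduction theory for $\Sp_4(\Z)$ by a direct computation, and Yasaki \cite{Yasaki} treated groups of $\Q$-rank one. Lacoste \cite{Lacoste} showed that the well-rounded symplectic lattices are not a substitute in general. To our knowledge no analogue of the Voronoi--Ash theory has been known for $\Sp_{2g}(\Z)$ with $g\ge3$. The problem is discussed in \cite{Gunnells} and in the introduction of \cite{BPS}.

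\paragraph{The genus filtration.}
Our starting point is an idea of Pal \cite{Pal}. She filters the complex of finite sets of lines in $V$ by the genus of their span, and shows that the only sets that contribute come from a symplectic subspace $W$ together with data in $W^\perp$. Repeating this in $W^\perp$ gives a resolution of $\St^\w(V)$ indexed by ordered orthogonal decompositions
\[
V=W_1\oplus\dots\oplus W_m
\]
into symplectic subspaces, with a spanning set of lines in each $W_j$. Her resolution is defined over any field. Over a number field it has infinite length, and its terms are not finitely generated over $\Gamma$.

We apply the same recursion to short vectors. At a eutactic point the shortest vectors turn out to span a symplectic subspace $W$, and the degeneracy in the example above consists of the deformations of $W^\perp$. We therefore impose eutaxy again on $W^\perp$, and continue. This makes sense for any group.

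\begin{definition}\label{def:flag}
Let $x\in X$ and put $\p^0=\p_x$. As long as $\p^{j-1}\ne0$, let $S_j$ be the set of shortest vectors among those $v\in\Lambda$ that are not annihilated by $\p^{j-1}$, and put
\[
\p^j=\{A\in\p^{j-1}: Av=0\text{ for all }v\in S_j\}.
\]
The process ends with $\p^m=0$ for some $m$. We call $x$ \emph{flag-eutactic} if for each $j$ there are numbers $c_v>0$ such that
\[
\sum_{v\in S_j}c_v\lin{Av,v}_x=0\qquad\text{for all }A\in\p^{j-1}.
\]
Let $d_j$ be the rank of the family of linear forms $A\mapsto\lin{Av,v}_x$ on $\p^{j-1}$, where $v\in S_j$. Put $d(x)=d_1+\dots+d_m$.
\end{definition}

For $\SL_N$, the shortest vectors at a eutactic point span $V$, so flag-eutactic is the same as eutactic.

\paragraph{A Voronoi theory for the symplectic group.}
For $s>N$, the \emph{Epstein zeta function}
\[
Z_s(x)=\sum_{v\in\Lambda\setminus\{0\}}|v|_x^{-s}
\]
is a smooth $\Gamma$-invariant function on $X$. Our first theorem holds for every arithmetic group as above.

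\begin{theorem}\label{thm:morse}
There are finitely many $\Gamma$-orbits of flag-eutactic points. For all sufficiently large $s$, the function $Z_s$ is a Morse function, it is proper on $X/\Gamma$, and there is a $\Gamma$-equivariant bijection
\[
\{\text{flag-eutactic points}\}\longrightarrow\{\text{critical points of }Z_s\},\qquad x\mapsto x_s.
\]
We have $\dist(x,x_s)=O(1/s)$, and the index of $x_s$ is $\dim X-d(x)$.
\end{theorem}

In the symplectic case, a count of genus bounds these indices.

\begin{theorem}\label{thm:genus}
In the symplectic case, let $x$ be flag-eutactic. There is an ordered decomposition $V=W_1\oplus\dots\oplus W_m$ into perpendicular nonzero symplectic $K$-subspaces such that, for every $j$:
\begin{enumerate}
\item $S_j$ is the set of shortest lattice vectors outside $W_1\oplus\dots\oplus W_{j-1}$;
\item $S_1\cup\dots\cup S_j$ spans $W_1\oplus\dots\oplus W_j$ over $K$;
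\item $d_j\ge g(W_j)$, where $g(W_j)$ is the genus of $W_j$.
\end{enumerate}
In particular $d(x)\ge g$, so for large $s$ every critical point of $Z_s$ has index at most $\nu$.
\end{theorem}

As a consequence we obtain cells and a mass formula.

\begin{corollary}\label{cor:mass}
The space $X$ has a $\Gamma$-equivariant handle decomposition with one handle of index $\dim X-d(x)$ for each flag-eutactic point $x$. Summing over the orbits of these points,
\[
\sum_x\frac{(-1)^{\dim X-d(x)}}{|\Gamma_x|}=\chi(\Gamma).
\]
If $K$ is totally real and $\Gamma=\Sp_{2g}(\mathcal O_K)$, this reads
\[
\sum_x\frac{(-1)^{d(x)}}{|\Gamma_x|}=\prod_{i=1}^g\zeta_K(1-2i).
\]
\end{corollary}

We also obtain a counterpart of Pal's resolution that has finite type and finite length.

\begin{corollary}\label{cor:res}
In the symplectic case, let $R\subset\Q$ be a subring in which the orders of the finite subgroups of $\Gamma$ are invertible. There is a resolution by finitely generated projective $R\Gamma$-modules
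\[
0\to C_\nu\to\dots\to C_1\to C_0\to\St^\w(V)\otimes R\to0,\qquad
C_i=\bigoplus_{d(x)=g+i}\Ind_{\Gamma_x}^\Gamma R_x .
\]
The sum is over orbits of flag-eutactic points, and $R_x$ is the orientation character of Definition \ref{def:EN}. The bound $d(x)\ge g$ is attained.
\end{corollary}

The flag-eutactic points depend only on $\Lambda$ and $X$, so one list serves all finite-index subgroups at once. For $\Sp_{2g}(\Z)$ the points are algebraic, and the list can be produced by a finite procedure (Remark \ref{rem:effective}).

We remark on what is not proved here. Our cells are cores of handles and not polyhedra, and we give no closed formula for the differential in Corollary \ref{cor:res}. We do not estimate how large $s$ must be, although the list and the indices do not depend on $s$. Finally, we bound the indices by the virtual cohomological dimension only in the symplectic case.

\paragraph{Proof outline.}
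Section \ref{sec:flags} concerns flag-eutactic points alone. We show that they are determined by the sets $S_j$ and stay away from the cusps, and we prove Theorem \ref{thm:genus}.

Section \ref{sec:critical} proves Theorem \ref{thm:morse}. Smoothing a systole function by summing over all lengths is not new. Delone--Ryshkov \cite{DR} studied the minima of $Z_s$ for large $s$, and Chen \cite{Chen} showed that a similar sum is a Morse function on the moduli space of curves, with critical points near the eutactic points. The difficulty here is that the shortest vectors do not see all directions in $X$, so that $Z_s$ varies on $m$ exponentially separated scales. The main step is Proposition \ref{prop:limit}, which shows that critical points approach their limits at the rate $1/s$. After rescaling by $s$, in coordinates adapted to the flag, the equations for a critical point become triangular and can be solved one level at a time.

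Section \ref{sec:consequences} deduces the corollaries. As in \cite[Section 3.1]{Pal}, the resolution is assembled from the pieces of a filtration by iterated mapping cones.

\section{Flag-eutactic points and symplectic decompositions}\label{sec:flags}

In this section we set up notation, prove that flag-eutactic points form finitely many orbits, and prove Theorem \ref{thm:genus}.

\subsection{Background}

For $x\in X$, the map $A\mapsto xe^A$ is a diffeomorphism $\p_x\to X$. We give $\p_x$ the inner product $\mathrm{tr}(AB)$. For $v\ne0$ and $A\in\p_x$, put
\[
\phi_v(A)=\frac{\lin{Av,v}_x}{|v|_x^2}.
\]
This is the derivative of $\log|v|$ at $x$ in the direction $A$. Let $\lambda(x)$ be the length of a shortest nonzero vector of $\Lambda$. We use two standard results.

\begin{itemize}
\item \textbf{Mahler's criterion} \cite[\S8]{Borel}. For $\delta>0$, the set $\{x\in X:\lambda(x)\ge\delta\}$ is compact modulo $\Gamma$.
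\item \textbf{The Hilbert--Mumford criterion over $\R$} \cite[Corollary 4.3]{Kempf}. Suppose all homogeneous $\mathbf G$-invariant polynomials of positive degree vanish at a real vector $u$ of a representation of $\mathbf G$. Then there is a cocharacter $\tau$ of $\mathbf G$, defined over $\R$, with $\tau(t)u\to0$ as $t\to0$.
\end{itemize}

In the notation of Definition \ref{def:flag}, let $T_j$ be the set of lattice vectors that are not annihilated by $\p^{j-1}$. Let $\mu_j$ be the common length of the vectors of $S_j$. Since $T_{j+1}\subset T_j\setminus S_j$, we have
\[
\mu_1<\mu_2<\dots<\mu_m .
\]
The lattice vectors shorter than $\mu_m$ are annihilated by $\p^{m-1}\ne0$, so they do not span $V$. Thus $\mu_m$ is at most the last successive minimum of $\Lambda$.

\begin{definition}\label{def:EN}
Let $\q_j$ be the orthogonal complement of $\p^j$ in $\p^{j-1}$. Put
\[
N_j=\{A\in\q_j:\phi_v(A)=0\text{ for all }v\in S_j\},
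\]
and let $E_j$ be the orthogonal complement of $N_j$ in $\q_j$. The forms $\phi_v$ with $v\in S_j$ vanish on $\p^j$, so $\dim E_j=d_j$. With $E_x=\bigoplus E_j$ and $N_x=\bigoplus N_j$, we get a decomposition $\p_x=E_x\oplus N_x$ of $\Gamma_x$-representations. We write $R_x$ for the rank one $R$-module on which $\Gamma_x$ acts by its determinant on $N_x$.
\end{definition}

\subsection{Finiteness}

\begin{prop}\label{prop:finite}
The flag-eutactic points form a closed discrete subset of $X$ with finitely many $\Gamma$-orbits.
\end{prop}

The proof needs two lemmas. The first says that a flag-eutactic point is determined by its short vectors.

\begin{lemma}\label{lem:unique}
Let $S_1,\dots,S_m$ be nonempty finite subsets of $\Lambda\setminus\{0\}$. At most one point $x\in X$ satisfies the following conditions.
\begin{enumerate}
\item For each $j$, the vectors of $S_j$ have a common length $\mu_j(x)$.
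\item For each $j$, there are $c_v>0$ with $\sum_{v\in S_j}c_v\lin{Av,v}_x=0$ for all $A\in\p_x$ that annihilate $S_1,\dots,S_{j-1}$.
\item No nonzero element of $\p_x$ annihilates all the $S_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ and $y=xe^A$ be two such points, with $A\in\p_x$. Then $A\in\p_y$ and $x=ye^{-A}$. Suppose that $A$ annihilates $S_1,\dots,S_{j-1}$. Take the numbers $c_v$ for $x$, scaled to have sum $1$. Since $e^t\ge1+t$,
\[
\mu_j(y)^2=\sum_{v\in S_j}c_v\lin{e^{2A}v,v}_x\ \ge\ \sum_{v\in S_j}c_v\lin{(1+2A)v,v}_x=\mu_j(x)^2,
\]
with equality only if $A$ annihilates $S_j$. Exchanging $x$ and $y$ shows that equality holds. By induction $A$ annihilates every $S_j$, so $A=0$.
\end{proof}

The second lemma says that very short vectors can all be lengthened at once. The use of integral invariants in its proof is classical, and goes back to Mostow--Tamagawa \cite{MT}.

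\begin{lemma}\label{lem:short}
There are $\epsilon,\eta>0$ with the following property. For every $x\in X$ there is $H\in\p_x$, of operator norm at most $1$, such that $\phi_v(H)\ge\eta$ for all nonzero $v\in\Lambda$ with $|v|_x\le\epsilon$.
\end{lemma}

\begin{proof}
Choose homogeneous generators $F_1,\dots,F_q$ of positive degree for the ring of $\mathbf G$-invariant polynomials on $V^N$, taking integer values on $\Lambda^N$. Choose $\epsilon$ so that $|F_i|<1$ on all $N$-tuples of real vectors of $x_0$-length at most $\epsilon$.

Let $x=x_0h$. Let $U$ be the real span of the lattice vectors with $|v|_x\le\epsilon$, and let $\mathbf v$ be an $N$-tuple of such vectors that spans $U$. Then $F_i(\mathbf v)=F_i(h\mathbf v)$ is an integer of absolute value less than $1$, so it is zero. By the Hilbert--Mumford criterion, a real cocharacter contracts $h\mathbf v$ to $0$.

Fix a maximal abelian subspace $\mathfrak a\subset\p_{x_0}$. For $Y\in\mathfrak a$, let $V^+(Y)$ be the sum of the eigenspaces of $Y$ with positive eigenvalue. The derivative of a real cocharacter is $G$-conjugate to an element of $\mathfrak a$, so $hU\subset\gamma V^+(Y)$ for some $\gamma\in G$ and $Y\in\mathfrak a$. The stabilizer of $V^+(Y)$ contains a parabolic subgroup. By the Iwasawa decomposition we may therefore assume that $\gamma$ fixes $x_0$.

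Only finitely many subspaces have the form $V^+(Y)$. Represent each by one $Y$ of operator norm at most $1$, and let $\eta$ be a positive lower bound for the positive eigenvalues of these representatives. Taking $Y$ to be a representative, the element $H=h^{-1}\gamma Y\gamma^{-1}h$ has the required property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
Let $x$ be flag-eutactic. Suppose $\lambda(x)\le\epsilon$. Then the element $H$ of Lemma \ref{lem:short} satisfies $\phi_v(H)>0$ for every shortest vector $v$. So these vectors form $S_1$, and the condition for $j=1$ fails. Hence $\lambda(x)>\epsilon$, and by Mahler's criterion the flag-eutactic points lie in the translates of one compact set.

On a compact subset of $X$ the norms $|\cdot|_x$ are uniformly comparable, and $\mu_m$ is bounded. So only finitely many sequences $(S_1,\dots,S_m)$ occur there. By Lemma \ref{lem:unique}, a compact set contains only finitely many flag-eutactic points.
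\end{proof}

\subsection{The genus bound}

We now work in the symplectic case. Write $V_\R=\bigoplus_\sigma V_\sigma$, where $\sigma$ ranges over the archimedean places of $K$. A point $x\in X$ gives a positive definite Hermitian form $h$ on each $V_\sigma$, for which some symplectic basis $e_i,f_i$ is orthonormal. (At a real place, ``Hermitian'' means symmetric.) The inner product $x$ is the sum of the real parts of these forms. Let $J$ be the conjugate-linear map of $V_\sigma$ with $Je_i=f_i$ and $Jf_i=-e_i$. Then
\[
h(u,w)=\w(u,Jw),\qquad J^2=-1,\qquad h(Ju,Jw)=h(w,u).
\]
We have $\p_x=\bigoplus_\sigma\p_\sigma$, where $\p_\sigma$ consists of the $K_\sigma$-linear Hermitian operators $A$ on $V_\sigma$ with $AJ=-JA$.

For $u\in V_\sigma$, define
\[
P_u(z)=h(z,u)u,\qquad D_u=P_u-P_{Ju}=P_u-JP_uJ^{-1}.
\]

\begin{lemma}\label{lem:D}
Let $0\ne u\in V_\sigma$. Then $D_u\in\p_\sigma$. Its image is the plane spanned by $u$ and $Ju$, and its kernel is the orthogonal complement of this plane. For $A\in\p_\sigma$ we have $\mathrm{tr}(AD_u)=2h(Au,u)$.
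\end{lemma}

\begin{proof}
The operator $D_u$ is Hermitian, and $JD_uJ^{-1}=-D_u$. Since $\w$ is alternating, $h(u,Ju)=-\w(u,u)=0$. This gives the image and the kernel. Finally, $\mathrm{tr}(AD_u)=h(Au,u)-h(AJu,Ju)$, and $h(AJu,Ju)=-h(JAu,Ju)=-h(Au,u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Let $U_j$ be the $K$-span of $S_1\cup\dots\cup S_j$, with $U_0=0$. Elements of $\p_x$ commute with $K\otimes\R$, so $\p^j$ is the annihilator of $U_j$ in $\p_x$. We show by induction that $(U_j)_\sigma$ is $J$-stable for every $\sigma$.

Suppose this holds for $U=U_{j-1}$. The $h$-orthogonal complement of $U_\sigma$ is then its $\w$-orthogonal complement. So $U$ is symplectic, and the projection $\pi\colon V\to U^\perp$ along $U$ is $h$-orthogonal at every place. Fix $\sigma$. If $v\in V\setminus U$, then $\pi v$ is nonzero in $V_\sigma$. By Lemma \ref{lem:D}, the operator $D_{\pi v}$ lies in $\p^{j-1}\cap\p_\sigma$ and does not annihilate $v$. Hence $T_j=\Lambda\setminus U$. Moreover,
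\begin{equation}\label{eq:gradient}
\mathrm{tr}(AD_{\pi v})=2\lin{Av,v}_x\qquad\text{for }A\in\p^{j-1}\cap\p_\sigma,
\end{equation}
because such an $A$ satisfies $A=\pi A\pi$.

Let $W_j\subset U^\perp$ be the $K$-span of $\pi(S_j)$, so that $U_j=U\oplus W_j$. Take $c_v$ as in Definition \ref{def:flag}. By \eqref{eq:gradient}, the element $\sum c_vD_{\pi v}$ of $\p^{j-1}\cap\p_\sigma$ is orthogonal to that space, so it is zero. In other words,
\[
Q=\sum_{v\in S_j}c_vP_{\pi v}
\]
commutes with $J$. Since the $c_v$ are positive, the image of $Q$ is $(W_j)_\sigma$. Thus $(W_j)_\sigma$ is $J$-stable. This completes the induction, and shows that $W_j$ is symplectic.

Next, let $e$ be the dimension of the real span of the operators $D_{\pi v}$ with $v\in S_j$. By \eqref{eq:gradient} we have $e\le d_j$. Choose $e$ of these operators that form a basis of the span. The sum of their images has $K_\sigma$-dimension at most $2e$. It contains the image of every $D_{\pi v}$, and hence contains $(W_j)_\sigma$. Therefore $g(W_j)\le e\le d_j$.

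Finally, if $U_m\ne V$, then $D_u$ is a nonzero element of $\p^m$ for any nonzero $u\in(U_m^\perp)_\sigma$. So $U_m=V$, and $d(x)\ge\sum g(W_j)=g$. The statement about critical points will follow from Theorem \ref{thm:morse}.
\end{proof}

\begin{ex}
Let $\rho=e^{2\pi i/3}$, and consider the principally polarized lattice $\Z[i]^a\oplus\Z[\rho]^b$ with $a,b\ge1$. Its two summands have minimal squared lengths $1$ and $2/\sqrt3$. It is flag-eutactic with $m=2$, $d_1=a$ and $d_2=2b$. The lattice $\Z[i]^g$ is flag-eutactic with $m=1$ and $d=g$, so it labels a critical point of index $g^2=\nu$.
\end{ex}

\section{The critical points of the Epstein zeta function}\label{sec:critical}

In this section we prove Theorem \ref{thm:morse}. We return to a general group $\mathbf G$.

\subsection{Preliminary estimates}

Fix $x\in X$ and a smooth map $\Phi\colon\p_x\to G$ with $\Phi(0)=1$. Put $\ell_v(A)=\log|\Phi(A)v|_x$. The function $\ell_v-\log|v|_x$ depends only on the direction of $v$, and the unit sphere is compact. So near $0$ it is $O(|A|)$ and has bounded derivatives of each order, uniformly in $v$. In particular $Z_s$ may be differentiated term by term.

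\begin{lemma}\label{lem:tail}
Let $T\subset\Lambda\setminus\{0\}$ be nonempty, and let $S$ be the set of its shortest vectors at $x$. There are $C,\delta>0$ such that, for $A$ near $0$ and $s\ge N+1$,
\[
\sum_{v\in T\setminus S}e^{-s\ell_v(A)}\le Ce^{-\delta s}\min_{v\in S}e^{-s\ell_v(A)}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the length of the vectors of $S$. Choose $\delta>0$ so that $|v|_x\ge e^{3\delta}\mu$ on $T\setminus S$. For $A$ near $0$ we have $|\ell_v(A)-\log|v|_x|\le\delta$ for all $v$. The ratio of the sum to the minimum is then at most
\[
e^{2\delta s}\,e^{-3\delta(s-N-1)}\sum_{v\in\Lambda\setminus\{0\}}(|v|_x/\mu)^{-N-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:thick}
The function $Z_s$ is proper on $X/\Gamma$. For large $s$, every critical point $x$ of $Z_s$ satisfies $\lambda(x)\ge\epsilon/2$, with $\epsilon$ as in Lemma \ref{lem:short}.
\end{lemma}

\begin{proof}
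Properness follows from $Z_s\ge\lambda^{-s}$ and Mahler's criterion. Suppose that $x$ is critical and $\lambda=\lambda(x)<\epsilon/2$. Differentiating in the direction $H$ of Lemma \ref{lem:short} gives
\[
0=\sum_v|v|_x^{-s}\phi_v(H)\ \ge\ \eta\lambda^{-s}-\sum_{|v|_x>\epsilon}|v|_x^{-s}.
\]
By a packing argument, at most $(3t/\lambda)^N$ lattice vectors have length at most $t$, for any $t\ge\lambda$. Summing over the shells $2^k\epsilon<|v|_x\le2^{k+1}\epsilon$ bounds the last sum by $2(6\epsilon/\lambda)^N\epsilon^{-s}$ when $s\ge N+1$. Hence $\eta\,2^{s-N}\le\eta(\epsilon/\lambda)^{s-N}\le2\cdot6^N$, which fails for large $s$.
\end{proof}

\subsection{Limits of critical points}

\begin{prop}\label{prop:limit}
Suppose that $s_i\to\infty$, that $y_i$ is a critical point of $Z_{s_i}$, and that $y_i\to x$. Then $\dist(x,y_i)=O(1/s_i)$, and $x$ is flag-eutactic.
\end{prop}

\begin{proof}
Write $y_i=xe^{A_i}$ with $A_i\in\p_x$. Inner products without a subscript are taken at $x$. For $A,B\in\p_x$, put
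\[
\phi_v(A;B)=\frac{d}{dt}\Big|_{t=0}\log|e^Ae^{tB}v|=\frac{\lin{e^{2A}Bv,v}}{\lin{e^{2A}v,v}}.
\]
This is bounded uniformly in $v$ for $A$ near $0$, and
\begin{equation}\label{eq:expand}
\phi_v(A;B)=\phi_v(B)+2\Big(\frac{\lin{Bv,Av}}{|v|^2}-\phi_v(A)\phi_v(B)\Big)+O(|A|^2).
\end{equation}
Differentiating $Z_{s_i}$ along the curve $t\mapsto y_ie^{tB}$ gives
\begin{equation}\label{eq:critical}
\sum_{v\in\Lambda,\ Bv\ne0}|v|_{y_i}^{-s_i}\,\phi_v(A_i;B)=0.
\end{equation}
The vectors annihilated by $B$ drop out of this sum exactly, however short they are.

\emph{Step 1: the sequence $s_iA_i$ is bounded.} Suppose not, and put $t_i=|A_i|$. After passing to a subsequence, $s_it_i\to\infty$ and $A_i/t_i\to B$ for some $B\ne0$. Let $S$ be the set of shortest vectors of $\Lambda\setminus\ker B$ at $x$, and let $\mu$ be their length. For $v\in S$ put
\[
w_v^i=|v|_{y_i}^{-s_i}\Big/\sum_{u\in S}|u|_{y_i}^{-s_i}.
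\]
We may assume that $w_v^i\to w_v$, so that $w_v\ge0$ and $\sum w_v=1$. By \eqref{eq:critical} and Lemma \ref{lem:tail},
\begin{equation}\label{eq:weights}
\sum_{v\in S}w_v^i\,\phi_v(A_i;B)=O(e^{-\delta s_i})=o(t_i),
\end{equation}
where the last equality holds because $t_i\ge1/s_i$ for large $i$.

Let $\kappa=\min_{v\in S}\phi_v(B)$. For $v\in S$ we have $\log|v|_{y_i}=\log\mu+t_i(\phi_v(B)+o(1))$. Since $s_it_i\to\infty$, it follows that $w_v=0$ unless $\phi_v(B)=\kappa$. Taking the limit in \eqref{eq:weights} gives $\kappa=0$. Thus $\phi_v(B)\ge0$ for all $v\in S$, with equality when $w_v>0$. Now \eqref{eq:expand} gives
\[
\sum_{v\in S}w_v^i\,\phi_v(A_i;B)=\sum_{v\in S}w_v^i\,\phi_v(B)+2t_i\sum_{v\in S}w_v\frac{|Bv|^2}{\mu^2}+o(t_i).
\]
The first sum on the right is nonnegative. The second is a positive constant, since $Bv\ne0$ on $S$. This contradicts \eqref{eq:weights}.

\emph{Step 2: the point $x$ is flag-eutactic.} By Step 1 we may assume that $s_iA_i\to a\in\p_x$. Let $B\in\p^{j-1}$. The sum in \eqref{eq:critical} may then be taken over $T_j$. For $v\in S_j$ we have $\mu_j^{s_i}|v|_{y_i}^{-s_i}\to e^{-\phi_v(a)}$. Multiplying \eqref{eq:critical} by $\mu_j^{s_i}$ and using Lemma \ref{lem:tail}, we get
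\[
\sum_{v\in S_j}e^{-\phi_v(a)}\phi_v(B)=0.
\]
So the numbers $c_v=e^{-\phi_v(a)}$ satisfy Definition \ref{def:flag}.
\end{proof}

\subsection{The critical point near a flag-eutactic point}

\begin{prop}\label{prop:local}
Let $x$ be flag-eutactic. For large $s$ there is a critical point $x_s$ of $Z_s$ with the following properties.
\begin{enumerate}
\item We have $\dist(x,x_s)=O(1/s)$. For each fixed $L$ and all large $s$, no other critical point lies within distance $L/s$ of $x$.
\item The point $x_s$ is nondegenerate and is fixed by $\Gamma_x$. The negative space of its Hessian is isomorphic to $N_x$ as a representation of $\Gamma_x$.
\end{enumerate}
\end{prop}

We use coordinates adapted to the flag. Write $A\in\p_x$ as $A_1+\dots+A_m$ with $A_j\in\q_j$, and put
\[
\Phi(A)=e^{A_1}e^{A_2}\cdots e^{A_m}.
\]
The derivative of $\Phi$ at $0$ is the inclusion of $\p_x$, so $A\mapsto x\Phi(A)$ is a chart near $x$. It is $\Gamma_x$-equivariant. In this chart $Z_s$ is the function $f_s=\sum_ve^{-s\ell_v}$.

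The order of the factors has two consequences.
\begin{itemize}
\item If $v\notin T_j$, then $\ell_v$ does not depend on $A_j,\dots,A_m$. So only the vectors of $T_j$ contribute to derivatives of $f_s$ along $\q_j$.
\item If $v\in S_j$, then $\ell_v$ depends only on $A_1,\dots,A_j$.
\end{itemize}
For $v\in S_j$, define the symmetric bilinear form $\beta_v$ by
\[
\ell_v(A)=\log\mu_j+\phi_v(A)+\tfrac12\beta_v(A,A)+O(|A|^3).
\]

\begin{lemma}\label{lem:definite}
Let $\gamma_v>0$ for $v\in S_j$. Then:
\begin{enumerate}
\item $\sum\gamma_v\phi_v^2$ is positive definite on $E_j$;
\item $\sum\gamma_v\beta_v$ is positive definite on $N_j$;
\item the function $b\mapsto\sum\gamma_ve^{-\phi_v(b)}$ has exactly one critical point on $E_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from the definition of $E_j$. For $C\in N_j$ we have $\Phi(C)=e^C$ and $\phi_v(C)=0$, so $\beta_v(C,C)=2|Cv|^2/\mu_j^2$. If this vanishes for all $v\in S_j$, then $C\in\p^j\cap\q_j=0$. This proves part 2.

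The function in part 3 is strictly convex by part 1. If $0\ne b\in E_j$, then the numbers $\phi_v(b)$ are not all zero, and a positive combination of them vanishes because $x$ is flag-eutactic. So one of them is negative. Hence the function tends to infinity at infinity, and it has a minimum.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
\emph{Step 1: rescaling the gradient.} Define $\Psi_s\colon\p_x\to\p_x^*$ by
\[
\Psi_s(a)|_{E_j}=-s^{-1}\mu_j^s\;df_s(a/s)|_{E_j},\qquad
\Psi_s(a)|_{N_j}=-\mu_j^s\;df_s(a/s)|_{N_j}.
\]
On a bounded set and for large $s$, its zeros are the points $a$ such that $x\Phi(a/s)$ is critical. For $Y\in\q_j$ we have
\[
\partial_Yf_s=-s\sum_{v\in T_j}e^{-s\ell_v}\,\partial_Y\ell_v .
\]
By Lemma \ref{lem:tail}, the vectors of $T_j\setminus S_j$ make an exponentially small contribution to $\Psi_s$ and to its derivative. For $v\in S_j$, $B\in E_j$ and $C\in N_j$, Taylor's formula gives
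\[
\mu_j^se^{-s\ell_v(a/s)}\to e^{-\phi_v(a)},\qquad
(\partial_B\ell_v)(a/s)\to\phi_v(B),\qquad
s\,(\partial_C\ell_v)(a/s)\to\beta_v(a,C).
\]
These limits hold in the $C^1$ topology on compact sets of $a$. The last one uses $\phi_v(C)=0$. So $\Psi_s$ converges in the same sense to the map $\Psi$ given by
\[
\Psi(a)(B)=\sum_{v\in S_j}e^{-\phi_v(a)}\phi_v(B),\qquad
\Psi(a)(C)=\sum_{v\in S_j}e^{-\phi_v(a)}\beta_v(a,C).
\]

\emph{Step 2: solving the limit equation.} Write $a=\sum(b_j+c_j)$ with $b_j\in E_j$ and $c_j\in N_j$. Order the variables as $b_1,c_1,b_2,c_2,\dots$. For $v\in S_j$, the number $\phi_v(a)$ depends only on $b_j$ and the earlier variables, and $\beta_v(a,\cdot)$ depends only on $c_j$ and the earlier variables. So the system $\Psi(a)=0$ is triangular.

Given the earlier variables, the equation $\Psi(a)|_{E_j}=0$ has a unique solution $b_j$, by part 3 of Lemma \ref{lem:definite}. The equation $\Psi(a)|_{N_j}=0$ is then affine in $c_j$, and has a unique solution by part 2. Thus $\Psi$ has a unique zero $a^*$. The derivative of $\Psi$ at $a^*$ is block triangular, and its diagonal blocks are invertible by parts 1 and 2.

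Fix a closed ball centered at $0$ that contains $a^*$ in its interior. By the inverse function theorem, for large $s$ the map $\Psi_s$ has exactly one zero $a_s$ near $a^*$, and $a_s\to a^*$. It has no other zero in the ball, because $|\Psi|$ is bounded below on the rest of the ball. Put $x_s=x\Phi(a_s/s)$. Since the ball can be taken arbitrarily large, this proves the first assertion. Uniqueness also shows that $\Gamma_x$ fixes $x_s$.

\emph{Step 3: the Hessian.} For $Y\in\q_i$ and $Y'\in\q_j$ with $i\le j$,
\begin{equation}\label{eq:hessian}
\partial_Y\partial_{Y'}f_s=\sum_{v\in T_j}e^{-s\ell_v}\big(s^2\,\partial_Y\ell_v\,\partial_{Y'}\ell_v-s\,\partial_Y\partial_{Y'}\ell_v\big).
\end{equation}
Evaluate this at $a_s/s$. Pull the resulting form back by the linear map that multiplies each $E_j$ by $s^{-1}\mu_j^{s/2}$ and each $N_j$ by $s^{-1/2}\mu_j^{s/2}$.

If $i<j$, then \eqref{eq:hessian} is $O(s^2\mu_j^{-s})$. After rescaling it is $O(s^2(\mu_i/\mu_j)^{s/2})$, which tends to $0$.

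If $i=j$, then only $S_j$ contributes to the limit, and $\partial_C\ell_v=O(1/s)$ for $C\in N_j$ and $v\in S_j$. Put $\gamma_v=e^{-\phi_v(a^*)}$. The rescaled form tends to
\[
\sum_{v\in S_j}\gamma_v\phi_v^2\ \text{ on }E_j,\qquad
-\sum_{v\in S_j}\gamma_v\beta_v\ \text{ on }N_j,
\]
and its entries between $E_j$ and $N_j$ are $O(s^{-1/2})$.

By Lemma \ref{lem:definite}, for large $s$ the Hessian is positive definite on $E_x$ and negative definite on $N_x$. These subspaces are complementary and $\Gamma_x$-invariant, so the second assertion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:morse}}

By Proposition \ref{prop:finite} there are finitely many orbits of flag-eutactic points, and the distances between distinct such points are bounded below. For large $s$, Proposition \ref{prop:local} therefore defines $x_s$ for all of them at once. The map $x\mapsto x_s$ is $\Gamma$-equivariant and injective. Each $x_s$ is nondegenerate, of index $\dim N_x=\dim X-d(x)$. Properness is part of Lemma \ref{lem:thick}.

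It remains to show that there are no other critical points when $s$ is large. Otherwise there are $s_i\to\infty$ and critical points $y_i$ of $Z_{s_i}$ that are not of the form $x_{s_i}$. By Lemma \ref{lem:thick} and Mahler's criterion, we may translate by $\Gamma$ and pass to a subsequence so that $y_i$ converges to some $x\in X$. By Proposition \ref{prop:limit}, the point $x$ is flag-eutactic and $\dist(x,y_i)=O(1/s_i)$. By Proposition \ref{prop:local}, we have $y_i=x_{s_i}$ for large $i$. This is a contradiction. \qed

\section{The mass formula and a finite resolution of the Steinberg module}\label{sec:consequences}

In this section we prove Corollaries \ref{cor:mass} and \ref{cor:res}. Fix $s$ as in Theorem \ref{thm:morse}. Since the bijection there is equivariant, $x$ and $x_s$ have the same stabilizer.

\begin{proof}[Proof of Corollary \ref{cor:mass}]
Let $\Gamma'\subset\Gamma$ be a torsion-free normal subgroup of finite index. On the manifold $X/\Gamma'$, the function $Z_s$ is a positive proper Morse function with finitely many critical points, and it is invariant under the finite group $\Gamma/\Gamma'$. Equivariant Morse theory \cite[\S4]{Wasserman} gives a handle decomposition with one handle $D(N_x)\times D(E_x)$ for each critical point, followed by an open collar. This lifts to $X$.

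The $\Gamma$-orbit of $x$ splits into $[\Gamma:\Gamma']/|\Gamma_x|$ orbits of $\Gamma'$. Counting handles in $X/\Gamma'$ and dividing by $[\Gamma:\Gamma']$ gives the first formula. If $K$ is totally real, then $\dim X$ is even, and Harder \cite{Harder} proved that $\chi(\Sp_{2g}(\mathcal O_K))=\prod_{i=1}^g\zeta_K(1-2i)$.
\end{proof}

\begin{ex}
For $\SL_2(\Z)$ the flag-eutactic lattices are $\Z[i]$, with $d=1$, and $\Z[\rho]$, with $d=2$. The formula reads $-\frac14+\frac16=\zeta(-1)$.
\end{ex}

For the resolution we need a standard lemma of homological algebra.

\begin{lemma}\label{lem:cones}
Let $0=D^0\subset D^1\subset\dots\subset D^q$ be chain complexes of modules over a ring. Suppose that each $\tH_*(D^i/D^{i-1})$ is projective and is nonzero in only finitely many degrees. Then $D^q$ is quasi-isomorphic to a complex $P$ with $P_n=\bigoplus_i\tH_n(D^i/D^{i-1})$.
\end{lemma}

\begin{proof}
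Suppose that $P'$ is such a complex for $D^{i-1}$. Let $Q=\tH_*(D^i/D^{i-1})$, with zero differential. Lifting homology classes to cycles gives a quasi-isomorphism $Q\to D^i/D^{i-1}$. Since $Q$ is a bounded complex of projectives, the connecting morphism $Q[-1]\to P'$ in the derived category is represented by a chain map. Its mapping cone is quasi-isomorphic to $D^i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:res}]
Choose regular values that separate the critical values of $Z_s$. Their sublevel sets form a $\Gamma$-invariant filtration $\emptyset=X_0\subset\dots\subset X_q$, and $X_q$ is a deformation retract of the contractible space $X$. By Morse theory and Proposition \ref{prop:local}, the module $\tH_n(X_i,X_{i-1};R)$ is the sum of the modules $\Ind_{\Gamma_x}^\Gamma R_x$, over the orbits of critical points of index $n$ in $X_i\setminus X_{i-1}$. These are projective, because $|\Gamma_x|$ is invertible in $R$.

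Apply Lemma \ref{lem:cones} to singular chains. We get a projective resolution $P$ of the trivial module $R$ with
\[
P_n=\bigoplus_{\dim X-d(x)=n}\Ind_{\Gamma_x}^\Gamma R_x .
\]
By Theorem \ref{thm:genus}, we have $P_n=0$ for $n>\nu$.

The dual complex $\mathrm{Hom}_{R\Gamma}(P,R\Gamma)$ computes $\tH^*(\Gamma;R\Gamma)$. By Borel--Serre duality, this is $\St^\w(V)\otimes R$ in degree $\nu$ and zero in all other degrees. So $C_i=\mathrm{Hom}_{R\Gamma}(P_{\nu-i},R\Gamma)$ is a resolution of $\St^\w(V)\otimes R$. Each $\Ind_{\Gamma_x}^\Gamma R_x$ is isomorphic to its own dual, and $\dim X-d(x)=\nu-i$ exactly when $d(x)=g+i$. Thus $C_i$ has the stated form. Since $\St^\w(V)\ne0$, we have $C_0\ne0$, so some $x$ has $d(x)=g$.
\end{proof}

\begin{remark}\label{rem:effective}
Let $\Gamma=\Sp_{2g}(\Z)$ and $\Lambda=\Z^{2g}$, and let $x$ be flag-eutactic. The conditions of Lemma \ref{lem:unique} are semialgebraic over $\Q$ and have $x$ as their only solution. So the Gram matrix of $x$ has algebraic entries.

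By Theorem \ref{thm:genus}, two vectors of $S_1$ have nonzero pairing under $\w$, so $\mu_1\ge1$. The lattice is isometric to its dual, so the transference theorem of Banaszczyk \cite{Ban} gives $\mu_1\mu_m\le2g$. Hence $S=\bigcup S_j$ has at most $(4g+1)^{2g}$ elements, and $|\w(v,w)|\le4g^2$ for $v,w\in S$. The matrix of these pairings determines the spanning set $S$ up to $\Sp_{2g}(\Q)$, and $\Lambda$ lies between the $\Z$-span of $S$ and its $\w$-dual. This leaves an explicit finite set of candidates for $(\Lambda,S_1,\dots,S_m)$. For each of them, real quantifier elimination finds the point of Lemma \ref{lem:unique} if it exists, and Definition \ref{def:flag} can then be checked directly.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{Akrout} H.~Akrout, \emph{Singularit\'es topologiques des systoles g\'en\'eralis\'ees}, Topology 42 (2003).
\bibitem{Ash77} A.~Ash, \emph{On eutactic forms}, Canad. J. Math. 29 (1977).
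\bibitem{Ash80} A.~Ash, \emph{On the existence of eutactic forms}, Bull. London Math. Soc. 12 (1980).
\bibitem{Ash84} A.~Ash, \emph{Small-dimensional classifying spaces for arithmetic subgroups of general linear groups}, Duke Math. J. 51 (1984).
\bibitem{Ban} W.~Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. 296 (1993).
\bibitem{Bav97} C.~Bavard, \emph{Systole et invariant d'Hermite}, J. Reine Angew. Math. 482 (1997).
\bibitem{Bav05} C.~Bavard, \emph{Th\'eorie de Vorono\"{\i} g\'eom\'etrique. Propri\'et\'es de finitude pour les familles de r\'eseaux et analogues}, Bull. Soc. Math. France 133 (2005).
\bibitem{BM} A.-M.~Berg\'e and J.~Martinet, \emph{Densit\'e dans des familles de r\'eseaux. Application aux r\'eseaux isoduaux}, Enseign. Math. 41 (1995).
\bibitem{Borel} A.~Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, 1969.
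\bibitem{BS} A.~Borel and J.-P.~Serre, \emph{Corners and arithmetic groups}, Comment. Math. Helv. 48 (1973).
\bibitem{BPS} B.~Br\"uck, P.~Patzt and R.~J.~Sroka, \emph{A presentation of symplectic Steinberg modules and cohomology of $\Sp_{2n}(\Z)$}, arXiv:2306.03180.
\bibitem{Chen} C.~Chen, \emph{Morse theory on moduli of curves}, preprint, 2023.
\bibitem{DR} B.~N.~Delone and S.~S.~Ryshkov, \emph{A contribution to the theory of the extrema of a multidimensional $\zeta$-function}, Dokl. Akad. Nauk SSSR 173 (1967).
\bibitem{Gunnells} P.~E.~Gunnells, \emph{Computing in higher rank}, appendix to W.~Stein, \emph{Modular forms, a computational approach}, Amer. Math. Soc., 2007.
\bibitem{Harder} G.~Harder, \emph{A Gauss--Bonnet formula for discrete arithmetically defined groups}, Ann. Sci. \'Ecole Norm. Sup. 4 (1971).
\bibitem{Kempf} G.~R.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).
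\bibitem{Lacoste} C.~Lacoste, \emph{On the difficulty of finding spines}, arXiv:1707.03181.
\bibitem{MM} R.~MacPherson and M.~McConnell, \emph{Explicit reduction theory for Siegel modular threefolds}, Invent. Math. 111 (1993).
\bibitem{MPP} J.~Miller, U.~Pal and P.~Patzt, \emph{Comodule algebras and the cohomology of symplectic groups}, arXiv:2611.25190.
\bibitem{Mostow} G.~D.~Mostow, \emph{Self-adjoint groups}, Ann. of Math. 62 (1955).
\bibitem{MT} G.~D.~Mostow and T.~Tamagawa, \emph{On the compactness of arithmetically defined homogeneous spaces}, Ann. of Math. 76 (1962).
\bibitem{Pal} U.~Pal, \emph{A projective resolution of the symplectic Steinberg module}, arXiv:2605.06499.
\bibitem{PP} U.~Pal and S.~Payne, \emph{A Hopf algebra action on the cohomology of moduli of abelian varieties}, arXiv:2611.25187.
\bibitem{Wasserman} A.~G.~Wasserman, \emph{Equivariant differential topology}, Topology 8 (1969).
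\bibitem{Yasaki} D.~Yasaki, \emph{On the existence of spines for $\Q$-rank 1 groups}, Selecta Math. 12 (2006).
\end{thebibliography}

\end{document}
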